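# Critical fluctuations of the spherical model and the planar Ising model in the microcanonical formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** The microcanonical and canonical critical exponents of the spherical model are known to coincide. Here the two ensembles are compared on the finer level of the full distribution of the order parameter in the critical window. For the spherical model the distributions are proved to agree asymptotically in three and four dimensions. They disagree in every higher dimension, by an amount fixed by the jump of the specific heat. For the square-lattice Ising model the distributions agree, and so do the spin correlation functions of every fixed order, uniformly in the positions of the spins. In both models the leading asymptotic form of the density of states itself is obtained.

## 1. Introduction

At a continuous phase transition the order parameter has a non-Gaussian distribution, and critical exponents record only its scale. Two statistical ensembles may therefore share all exponents and still describe different critical states. This question underlies microcanonical finite-size scaling, which has been developed through scaling hypotheses and simulations [3–6], building on the theory of constrained systems [7, 8].

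Analytic results are mostly confined to the thermodynamic limit. Behringer [1] calculated the entropy density $s(e,m)$ of the spherical model and found that its microcanonical exponents equal the canonical ones. Kastner [2] extended the calculation to the coexistence region, and stressed that the spherical constraint acts like a long-range interaction. Both works determine the logarithm of the density of states up to terms $o(N)$. Critical fluctuations, however, are governed by terms of order one.

More is known in the canonical ensemble. Finite-size scaling and the critical magnetisation distribution of the spherical model are treated in [10, 11]. For the critical planar Ising model, limit theorems for the energy are given in [12, 13], and the magnetisation and spin correlations are studied in [14–16]. Such results do not control a single energy shell, whose canonical probability tends to zero. The classical remedy is a local limit theorem [9], but its usual proofs need a finite correlation length.

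The purpose of this paper is to settle the question for both models. For the spherical model the equivalence found in [1] extends to the whole magnetisation distribution if $d=3$ or $4$, and does not extend if $d\ge5$. For the planar Ising model, which is strictly short-ranged, a joint local limit theorem for energy and magnetisation is proved throughout the critical window. It yields equivalence of the magnetisation distributions, and the same method yields equivalence of the correlation functions. No earlier proof of these statements seems to be available.

Section 2 fixes the notation and states the results. Sections 3 and 4 deal with the spherical model. Section 5 derives estimates for the Ising model, from which its microcanonical properties are deduced in section 6. Section 7 summarises the findings.

## 2. Fluctuations in the microcanonical formalism

Both models live on a periodic hypercubic lattice with $N=L^d$ sites. The energy and magnetisation are
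$$
\mathcal H=-J\sum_{\langle x,y\rangle}\sigma_x\sigma_y,\qquad \mathcal M=\sum_x\sigma_x .
$$
Let $\Omega_N(E,M)$ be the density of states, $\Omega_N(E)$ its sum or integral over $M$, and $Z_N(\beta)$ the partition function. The microcanonical distribution of the magnetisation is $P_E(M)=\Omega_N(E,M)/\Omega_N(E)$. The canonical one is denoted by $P_\beta(M)$, and the total variation distance between them by $D(E,\beta)$. Averages are written $\langle\cdot\rangle_E$ and $\langle\cdot\rangle_\beta$, and $e=E/N$.

### 2.1 Spherical model

The spins are real with $\sum_x\sigma_x^2=N$, and $d\ge3$. Put
$$
\lambda_k=J\sum_{j=1}^d(1-\cos k_j),\qquad W_j=\int_{[0,2\pi]^d}\frac{\mathrm d^dk}{(2\pi)^d}\,\lambda_k^{-j}.
$$
The transition occurs at $\beta_c=W_1/2$ and $e_c=1/W_1-dJ$. With sums over the $n=N-1$ non-zero wave vectors, define
$$
v^2=\sum_k\frac1{2\beta^2\lambda_k^2},\qquad
w_L=\frac1v\Big(N-\sum_k\frac1{2\beta\lambda_k}\Big),\qquad
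z=\frac{M}{\sqrt{Nv}} .\tag{1}
$$
The critical window is the regime in which $w_L$ stays bounded.

**Theorem 1.** *Let $\beta=n/[2(E+dJN)]$, and let $L\to\infty$ with $w_L\to w\in\mathbb R$. In both ensembles the law of $z$ converges in total variation and with all moments.*

*(a) For $d=3$ and $d=4$ the two limits coincide, so that $D(E,\beta)\to0$.*

*(b) For $d\ge5$ the canonical and microcanonical limit densities are proportional to*
$$
\exp\Big(-\frac{(z^2-w)^2}{2}\Big)\quad\text{and}\quad
\exp\Big(-\frac{(z^2-w)^2}{2\rho}\Big),\qquad \rho=1-\frac{W_1^2}{W_2}\in\,]0,1[\,,
$$
*respectively. No choice of temperature in the critical window makes $D$ tend to zero.*

### 2.2 Planar Ising model

Here $d=2$, $J=1$ and $\sigma_x=\pm1$. The energy takes values in $-2N+4\mathbb Z$ and the magnetisation in $N+2\mathbb Z$. The critical values are $\beta_c=\frac12\ln(1+\sqrt2)$ and $e_c=-\sqrt2$. For a set $A$ of sites let $\sigma_A=\prod_{x\in A}\sigma_x$.

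**Theorem 2.** *Fix $K$ and $n_0$. Let $E\in-2N+4\mathbb Z$ satisfy $|e-e_c|\le K(\ln L)/L$, and define $\beta$ by $\langle\mathcal H\rangle_\beta=E$. The following hold as $L\to\infty$, uniformly in $E$.*

*(a) The inverse temperature is*
$$
\beta=\beta_c-\frac{\pi(e-e_c)}{8\ln L}+O\Big(\frac1{L\ln L}\Big).
$$

*(b) Uniformly in all sets $A$ of even size $|A|\le n_0$,*
$$
\langle\sigma_A\rangle_E/\langle\sigma_A\rangle_\beta\to1 .
$$

*(c) Uniformly in $M\in N+2\mathbb Z$,*
$$
\Omega_N(E,M)=\frac{Z_N(\beta)\,\mathrm e^{\beta E}}{L\sqrt{\ln L}}\Big[P_\beta(M)+o(L^{-15/8})\Big].
$$
*Moreover $\Omega_N(E)\sim Z_N(\beta)\mathrm e^{\beta E}/(L\sqrt{\ln L})$ and $D(E,\beta)\to0$.*

Correlations with odd $|A|$ vanish in both ensembles.

## 3. Density of states of the spherical model

In this section the density of states is expressed through a two-dimensional probability density, whose limit is then determined.

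Let $x_k$ be the coordinates of $\sigma$ in a real orthonormal Fourier basis. Then $x_0=M/\sqrt N$, and the constraints on the remaining modes read
$$
\sum_kx_k^2=N-M^2/N,\qquad \sum_k\lambda_kx_k^2=U:=E+dJN .
$$
For any $\beta>0$, insert the factor $\exp(\beta U-\beta\sum_k\lambda_kx_k^2)=1$ into the integral defining $\Omega_N$. This turns the modes into $x_k=g_k/\sqrt{2\beta\lambda_k}$ with independent standard normal variables $g_k$. Introduce
$$
X=\sum_k\alpha_k\frac{g_k^2-1}{\sqrt2},\qquad
Y=\sum_k\frac{g_k^2-1}{\sqrt{2n}},\qquad
\alpha_k=\frac{\lambda_k^{-1}}{(\sum_{k'}\lambda_{k'}^{-2})^{1/2}},
$$
and let $q_L$ be the joint density of $(X,Y)$. One obtains the exact relation
$$
\Omega_N(E,M)=\frac{2\beta\,\mathrm e^{\beta U}}{v\sqrt{2nN}}\prod_k\Big(\frac{\pi}{\beta\lambda_k}\Big)^{1/2}\;
q_L\Big(w_L-z^2,\frac{2\beta U-n}{\sqrt{2n}}\Big).\tag{2}
$$

**Weak limit.** The variables $X$ and $Y$ have unit variance and correlation $r_L$, where
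$$
r_L^2=\frac{(\sum_k\lambda_k^{-1})^2}{n\sum_k\lambda_k^{-2}} .
$$
Since $\lambda_k\asymp|k|^2$ in the Brillouin zone, $\sum_k\lambda_k^{-1}\sim NW_1$. The sum $\sum_k\lambda_k^{-2}$ is of order $L^4$ for $d=3$, of order $L^4\ln L$ for $d=4$, and asymptotic to $NW_2$ for $d\ge5$. Hence $r_L\to0$ for $d\le4$. For $d\ge5$ one has $r_L^2\to1-\rho$, and $\rho>0$ by the Cauchy–Schwarz inequality.

For $d\ge4$, $\max_k\alpha_k\to0$. By Lyapunov's theorem $(X,Y)$ converges to a non-degenerate Gaussian pair with the limiting correlation.

For $d=3$ write $k=2\pi j/L$. The coefficients $\alpha_k$ converge in $\ell^2$, so $X$ converges to
$$
X_\infty=\Big(2\sum_{j}|j|^{-4}\Big)^{-1/2}\sum_{j}\frac{g_j^2-1}{|j|^2},\qquad j\in\mathbb Z^3\setminus\{0\}.
$$
Up to a uniformly small error in mean square, $X$ depends on finitely many modes, and these contribute negligibly to $Y$. Thus $Y$ becomes Gaussian and independent of $X_\infty$. The density $p_3$ of $X_\infty$ is bounded and continuous, because the six lowest modes contribute a $\chi_6^2$ variable.

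In every dimension the limit therefore has a continuous density $q$.

**Convergence of densities.** Every eigenvalue $\lambda_k$ has multiplicity at least two, except the largest one when $L$ is even. Indeed, either $k\ne-k$, or $k\in\{0,\pi\}^d$ and its components can be permuted.

A $\chi^2$ variable with at least two degrees of freedom has a log-concave density, and linear images preserve log-concavity [17]. Hence $(X,Y)$ is the sum of a vector with a log-concave density $\tilde q_L$ and an independent vector $\xi_L$, which comes from the exceptional mode if there is one. The coefficients of that mode tend to zero. So $\xi_L\to0$ in probability, and each of its exponential moments is bounded for large $L$.

If log-concave densities converge weakly to a continuous density $q$, then $q$ decays exponentially and $\sup\mathrm e^{a|\cdot|}|\tilde q_L-q|\to0$ for some $a>0$ [18, Lemma 1 and Proposition 2]. Convolving with the law of $\xi_L$ gives, for large $L$ and a possibly smaller $a$,
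$$
q_L\to q\ \text{ locally uniformly},\qquad q_L(x,y)\le C\mathrm e^{-a(|x|+|y|)} .\tag{3}
$$

## 4. Critical fluctuations of the spherical model

For the value of $\beta$ in Theorem 1 the second argument of $q_L$ in (2) vanishes. The microcanonical density of $z$ is thus proportional to $q_L(w_L-z^2,0)$. Multiplying (2) by $\mathrm e^{-\beta E}$ and integrating over $E$ shows that the canonical density is proportional to $\int q_L(w_L-z^2,y)\,\mathrm dy$.

By (3) and dominated convergence, these two functions converge in $L^1$, with any polynomial weight, to
$$
q(w-z^2,0)\qquad\text{and}\qquad\int q(w-z^2,y)\,\mathrm dy .\tag{4}
$$
Both limits have positive integral. For $d\ge4$ this is obvious. For $d=3$ it holds because $\sum_j|j|^{-2}=\infty$, so that $X_\infty$ is unbounded below. The convergence asserted in Theorem 1 follows.

The critical energy itself lies in the window. The standard estimate $\sum_k\lambda_k^{-1}=NW_1+O(L^2)$ (see e.g. [10]) gives $w_L=O(L^2/v)$ at $e=e_c$. This is bounded for $d=3$ and tends to zero for $d\ge4$.

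### 4.1 Dimensions three and four

Here $q$ is a product, so the two functions in (4) are proportional. The common limit density is proportional to $p_3(w-z^2)$ for $d=3$ and to $\exp(-(z^2-w)^2/2)$ for $d=4$. This proves Theorem 1(a).

### 4.2 Dimensions $d\ge5$

The limit of $X$ has variance one, whereas its conditional variance given $Y=0$ is $\rho$. Inserting this in (4) gives the two densities of Theorem 1(b).

Any other temperature in the window also tends to $\beta_c$. It therefore yields the same asymptotic scale $v$ and, along subsequences, a density proportional to $\exp(-(z^2-w')^2/2)$. Its quartic coefficient differs from the microcanonical one for every $w'$. This completes the proof of Theorem 1.

At $e=e_c$ one has $w=0$. The variable $z^4/2$ then converges to a Gamma variable $\Gamma$ of shape $1/4$ canonically, and to $\rho\Gamma$ microcanonically. Locating the point where the two densities cross gives
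$$
\frac{\langle\mathcal M^2\rangle_E}{\langle\mathcal M^2\rangle_\beta}\to\sqrt\rho,\qquad
D\to\Pr\big(t_*<\Gamma<t_*/\rho\big),\qquad t_*=\frac{\rho\ln(1/\rho)}{4(1-\rho)} .
$$

The constant $\rho$ has a thermodynamic meaning. The specific heat calculated in [1] equals $1/2$ below $e_c$, and tends to $\frac12(1-W_1^2/W_2)$ as $e\to e_c$ from above. Thus $\rho$ is the ratio of the specific heats on the two sides of the transition.

## 5. Canonical estimates for the planar Ising model

No Gaussian representation like (2) is available for the Ising model. Instead the energy shell will be extracted by Fourier inversion, and this section provides the necessary bounds.

Throughout, $|\beta-\beta_c|\le K'/L$ with an arbitrary fixed $K'$, the set $A$ has even size at most $n_0$, and $L$ is large. The positive constants $c,C$ depend only on $K'$ and $n_0$. For a bond $b=\langle x,y\rangle$ put $\varepsilon_b=\sigma_x\sigma_y$. The symbol $\Lambda_r$ denotes a box of radius $r$.

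### 5.1 Known results

In the Edwards–Sokal coupling [19], each bond joining equal spins is opened with probability $p=1-\mathrm e^{-2\beta}$. Given the set $\omega$ of open bonds, the clusters carry independent uniform signs. The law $\phi$ of $\omega$ satisfies the FKG inequality and the domain Markov property, and it is monotone in the boundary condition.

One has $\langle\sigma_A\rangle=\phi(F_A)$, where $F_A$ is the increasing event that each cluster contains an even number of sites of $A$. Furthermore
$$
\phi(\omega_b)=\tfrac p2(1+\langle\varepsilon_b\rangle),\qquad
\operatorname{Cov}(\omega_b,\omega_{b'})=\tfrac{p^2}4\langle\varepsilon_b;\varepsilon_{b'}\rangle\quad(b\ne b').
$$

Besides the Griffiths inequalities, two further correlation inequalities are used. The first is $|\langle\sigma_B\rangle^\eta|\le\langle\sigma_B\rangle^+$ for any set $B$ and any boundary spins $\eta$ [20]. The second is $\langle\mathcal M^{2k}\rangle\le(2k-1)!!\,\langle\mathcal M^2\rangle^k$ for zero-field ferromagnets [21].

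The characteristic length of the model is at least $c/|\beta-\beta_c|$ [22, 23]. Below that length, crossing probabilities, the one-arm probability and the mixing rate are comparable to their critical values [22]. Consequently there is $c_0\le1/10$ such that (P1)–(P3) below hold for $2\le r\le r_0:=\lfloor c_0L\rfloor$.

- **(P1)** Given any state of the bonds outside $\Lambda_{3r}$, the annulus $\Lambda_{2r}\setminus\Lambda_r$ contains an open circuit around $\Lambda_r$ with probability at least $c$. The same holds for a dual circuit crossing only closed bonds [22].
- **(P2)** For a bond $b$ at the centre, $\langle\varepsilon_b\rangle^+_{\Lambda_r}-\langle\varepsilon_b\rangle^{\rm free}_{\Lambda_r}\le C/r$ ([24] and [22, Theorem 1.6]).
- **(P3)** $\langle\sigma_0\rangle^+_{\Lambda_r}\le Cr^{-1/8}$, and $\langle\sigma_x\sigma_y\rangle^{\rm free}_{\Lambda_r}\ge c|x-y|^{-1/4}$ for distinct $x,y\in\Lambda_{r/2}$ ([25] and [22, Theorem 1.4]).
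- **(P4)** On $\mathbb Z^2$ at $\beta_c$, $\sum_{b':\,0<|b'-b|\le r}\langle\varepsilon_b;\varepsilon_{b'}\rangle\ge c\ln r$ for all large $r$. This expresses the inverse-square decay of energy correlations ([26]; see also [22, section 5]).

Placing plus boundary conditions around $x$ and around $y$ gives $\langle\sigma_x\sigma_y\rangle\le C|x-y|^{-1/4}$, on the torus and in any free subdomain. Together with (P3) and the Griffiths inequalities this yields
$$
\langle\mathcal M^2\rangle_\beta\asymp L^{15/4},\qquad \langle\sigma_A\rangle_\beta\ge L^{-C}.\tag{5}
$$
For the second bound, pair the sites of $A$ and join each pair by a bounded number of steps to which (P3) applies.

### 5.2 Specific heat

The following result goes back to Ferdinand and Fisher [28]. A derivation is included because uniformity in $\beta$ is needed.

**Lemma 1.** *One has*
$$
\Delta^2:=\operatorname{Var}_\beta\mathcal H=\frac8\pi N\ln L+O(N),\qquad \langle\mathcal H\rangle_{\beta_c}=Ne_c+O(L).
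$$

*Proof.* Put $\tau=L(2\beta+\ln\tanh\beta)$, which is bounded and vanishes at $\beta_c$. For $1\le l\le2L-1$ define $\gamma_l>0$ by
$$
\sinh^2(\gamma_l/2)=\sinh^2(\tau/2L)+\sin^2(\pi l/2L).
$$
Kaufman's formula [27] can be written as
$$
Z_N=\tfrac12(2\sinh2\beta)^{N/2}\big(\mathrm e^{\Phi_1}B_1+\mathrm e^{\Phi_2}B_2\big).
$$
Here $\Phi_j=\frac L2\sum_l\gamma_l$ and $\Pi_j^\pm=\prod_l(1\pm\mathrm e^{-L\gamma_l})$, with $l$ odd for $j=1$ and even for $j=2$, and
$$
B_1=\Pi_1^++\Pi_1^-,\qquad B_2=2\cosh(\tau/2)\,\Pi_2^++2\sinh(\tau/2)\,\Pi_2^- .
$$

Let $l_*=\min(l,2L-l)$. Differentiation gives
$$
L\gamma_l\ge cl_*,\qquad \partial_\tau(L\gamma_l)=O(1/l_*),\qquad
\partial_\tau^2(L\gamma_l)=\frac1{\pi l_*}+O\Big(\frac1{l_*^3}+\frac{l_*}{L^2}\Big).
$$
Thus the $B_j$ and their first two derivatives are bounded, while $B_1\ge1$ and $B_2\ge2\mathrm e^{-|\tau|/2}$. Moreover $\Phi_j''=(2\pi)^{-1}\ln L+O(1)$ and $\Phi_j'(0)=0$.

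The functions $f_j=\Phi_j+\ln B_j$ therefore satisfy
$$
f_j''=\frac{\ln L}{2\pi}+O(1),\qquad f_j'=\frac{\tau\ln L}{2\pi}+O(1).
$$
The same estimates hold for $\ln(\mathrm e^{f_1}+\mathrm e^{f_2})$. Indeed, its first derivative is an average of the $f_j'$, and its second derivative is an average of the $f_j''$ plus a term bounded by $(f_1'-f_2')^2$.

The lemma now follows from $\mathrm d\tau/\mathrm d\beta=4L+O(1)$, $\mathrm d^2\tau/\mathrm d\beta^2=O(L)$ and $\coth2\beta_c=\sqrt2$. ∎

### 5.3 Temperature dependence of correlations

**Lemma 2.** *Uniformly in $A$, $\;0\le\partial_\beta\ln\langle\sigma_A\rangle_\beta\le CL$.*

*Proof.* The derivative of $\langle\sigma_A\rangle$ is $\sum_b\langle\sigma_A;\varepsilon_b\rangle$, and each term is non-negative. Let $d_b$ be the distance from $b$ to $A$, and put $r=\min(\lfloor d_b/4\rfloor,r_0)$. It suffices to show
$$
\langle\sigma_A;\varepsilon_b\rangle\le\frac{C}{1+r}\langle\sigma_A\rangle ,\tag{6}
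$$
since $\sum_b(1+r)^{-1}\le CL$.

For $r<2$, (6) follows from $\langle\sigma_A\rangle\ge\langle\sigma_A\varepsilon_b\rangle\langle\varepsilon_b\rangle$ and $\langle\varepsilon_b\rangle\ge\tanh\beta$.

For $r\ge2$, centre $\Lambda_r$ at an endpoint of $b$ and let $\eta$ be the spins on its boundary. Define
$$
a(\eta)=\langle\sigma_A\mid\eta\rangle,\qquad h(\eta)=\langle\varepsilon_b\mid\eta\rangle-\langle\varepsilon_b\rangle .
$$
By the Markov property, $\langle\sigma_A;\varepsilon_b\rangle=\langle ah\rangle$.

The correlation inequalities and (P2) give $|a|\le a(+)$ and $h\le h(+)\le C/r$. Since $h$ has mean zero, this one-sided bound implies $\langle|h|\rangle\le2C/r$. Hence $\langle\sigma_A;\varepsilon_b\rangle\le2Ca(+)/r$.

It remains to bound $a(+)$. By (P1), with probability at least $c$ there is an open circuit around $\Lambda_r$ in $\Lambda_{2r}\setminus\Lambda_r$. Condition on the innermost one and on the bonds inside it. The exterior is then an Ising system with constant spins on the circuit. As $|A|$ is even, the conditional average of $\sigma_A$ equals the one for plus spins on the circuit, which is at least $a(+)$ by the Griffiths inequalities.

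Configurations without such a circuit contribute non-negatively to $\phi(F_A)$. Thus $\langle\sigma_A\rangle\ge c\,a(+)$, and (6) follows. ∎

### 5.4 Characteristic function

Define
$$
\psi_A(t,u)=\langle\sigma_A\mathrm e^{\mathrm it\mathcal H+\mathrm iu\mathcal M}\rangle_\beta,\qquad t_0=\frac{\ln L}{L}.
$$
Bound (i) below is the classical single-site estimate, in the spirit of [9]. It misses the logarithm in Lemma 1 and is therefore insufficient at the critical point. Bound (ii) recovers that logarithm and also retains the small factor $\langle\sigma_A\rangle_\beta$. Bound (iii) adapts the isolated-cluster argument of Camia, Garban and Newman [14].

**Lemma 3.**

*(i) For $|t|\le\pi/4$ and $|u|\le\pi/2$,*
$$
|\psi_A(t,u)|\le\mathrm e^{-cN(t^2+u^2)} .
$$

*(ii) Let $|t|\le t_0$, and suppose that either $u=0$, or $A=\emptyset$ and $|u|\le L^{-3/2}$. Then*
$$
|\psi_A(t,u)|\le C\langle\sigma_A\rangle_\beta\,\mathrm e^{-ct^2N\ln L}.
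$$

*(iii) For $|t|,|u|\le t_0$,*
$$
|\psi_\emptyset(t,u)|\le C\exp\big(Ct^2N-c|u|L^{15/8}\big).
$$

*Proof of (i).* Choose $cN$ disjoint crosses, each consisting of a site outside $A$ and its four neighbours. Given all other spins, the central spins are independent. A centre whose neighbours sum to $h$ contributes a factor of modulus at most $\exp(-c\sin^2(u-th))$.

Given the spins outside a cross, each of the values $h=0$ and $h=2$ has probability at least $c$. Averaging over the crosses one after another gives
$$
|\psi_A|\le\exp\big(-cN[\sin^2u+\sin^2(u-2t)]\big).
$$
Since $|\sin2t|\le|\sin u|+|\sin(u-2t)|$, the square bracket is at least $c(t^2+u^2)$ in the stated range.

*Passage to bond variables.* For $|t|\le t_0$, define real $\beta'$ and $\theta$ by
$$
\mathrm e^{2(\beta-\mathrm it)}-1=(\mathrm e^{2\beta'}-1)\,\mathrm e^{\mathrm i\theta}.
$$
Then $|\theta|\asymp|t|$ and $0\le\beta'-\beta\le Ct^2$. In particular $\beta'$ lies in a slightly larger window, and $\langle\sigma_A\rangle_{\beta'}\le C\langle\sigma_A\rangle_\beta$ by Lemma 2.

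The identity $\mathrm e^{\zeta\varepsilon_b}=\mathrm e^{-\zeta}[1+(\mathrm e^{2\zeta}-1)\mathbf 1_{\varepsilon_b=1}]$ holds for complex $\zeta$. Apply it with $\zeta=\beta-\mathrm it$, expand the product over bonds, and use $Z_N(\beta')\le\mathrm e^{2N(\beta'-\beta)}Z_N(\beta)$. This gives
$$
|\psi_A(t,u)|\le\mathrm e^{Ct^2N}\,\Big|\hat{\mathbb E}\big[\sigma_A\,\mathrm e^{\mathrm i\theta|\omega|+\mathrm iu\mathcal M}\big]\Big| .\tag{7}
$$
Here $|\omega|$ is the number of open bonds and $\hat{\mathbb E}$ is the Edwards–Sokal average at $\beta'$. For the rest of the proof $\phi$ also refers to $\beta'$.

*Proof of (ii).* Let $\ell=\lfloor L^{1/4}\rfloor$, and choose at least $cN/\ell^2$ disjoint boxes $\Lambda_{3\ell}$ that avoid $A$. Call a box good if $\Lambda_{2\ell}\setminus\Lambda_\ell$ contains an open circuit around $\Lambda_\ell$. By (P1), the number $G$ of good boxes dominates a binomial variable with success probability $c$.

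Condition on the outermost such circuit in each good box, and on all bonds not strictly inside these circuits. The interiors are then independent, with wired boundary conditions. The two cases are handled as follows.

- If $u=0$, first replace $\sigma_A$ by its conditional mean $\mathbf 1_{F_A}$. This is fixed by the conditioning, since a path entering an interior can be rerouted along its circuit.
- If $A=\emptyset$, condition also on the spins not strictly inside the circuits.

In either case an interior $Q$ contributes the factor $\hat{\mathbb E}_Q\mathrm e^{\mathrm i\xi}$, where $\xi=\theta|\omega_Q|+u\mathcal M_Q$.

The essential estimate is
$$
\operatorname{Var}_Q|\omega_Q|\ge c\,\ell^2\ln\ell,\tag{8}
$$
uniformly in the shape of the circuit. All bond covariances are non-negative by FKG. One may therefore keep only the pairs with $b\in\Lambda_{\ell/4}$ and $0<|b'-b|\le\ell^{1/4}$.

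Replacing $\beta'$ by $\beta_c$ changes the measure in $Q$ by at most $C\ell^2/L\le C/\ell$ in total variation. At $\beta_c$, couple the wired measure in $Q$ monotonically to the infinite-volume measure. By (P2), applied in boxes of radius $\ell/2$ around $b$ and $b'$, the two configurations disagree at these bonds with probability at most $C/\ell$.

Each retained covariance is thus within $C/\ell$ of its critical infinite-volume value. For each $b$ there are $O(\ell^{1/2})$ partners $b'$, so the total error per bond $b$ tends to zero. Hence (P4) gives (8).

The range of $\xi$ has length at most $C\ell^2(|\theta|+|u|)\le1$. With an independent copy $\xi'$ one obtains
$$
|\hat{\mathbb E}_Q\mathrm e^{\mathrm i\xi}|^2=\hat{\mathbb E}_Q\cos(\xi-\xi')\le1-\tfrac23\operatorname{Var}_Q\xi .
$$
Moreover,
$$
\operatorname{Var}_Q\xi\ge\tfrac12\theta^2\operatorname{Var}_Q|\omega_Q|-Cu^2\ell^4\ge ct^2\ell^2\ln\ell-CL^{-2}.
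$$
Every interior therefore contributes a factor of modulus at most
$$
\kappa=\min\big(1,\;1-ct^2\ell^2\ln\ell+CL^{-2}\big).
$$

The function $\mathbf 1_{F_A}$ is increasing and $\kappa^G$ is decreasing. By FKG and the binomial domination, the modulus on the right of (7) is at most
$$
\phi[\mathbf 1_{F_A}\kappa^G]\le\phi(F_A)\,\phi[\kappa^G]
\le\langle\sigma_A\rangle_{\beta'}\,\mathrm e^{-c(1-\kappa)N/\ell^2}
\le C\langle\sigma_A\rangle_\beta\,\mathrm e^{-ct^2N\ln L}.
$$
For large $L$ the logarithm absorbs the prefactor $\mathrm e^{Ct^2N}$ in (7).

*Proof of (iii).* Averaging over the cluster signs bounds the modulus on the right of (7) by $\phi\big[\prod_{\mathcal C}|\cos(u|\mathcal C|)|\big]$, where $\mathcal C$ runs over the clusters.

Put $r=\lfloor(\delta/|u|)^{8/15}\rfloor$, with a small constant $\delta$ to be chosen. If $u=0$ or $r>r_0$, then $|u|L^{15/8}$ is bounded and the claim is immediate. Otherwise $L^{1/2}\le r\le r_0$. Choose at least $cN/r^2$ disjoint boxes $\Lambda_{3r}$, and now call a box good if it contains a dual circuit as in (P1).

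Given the outermost dual circuits and the bonds outside them, the interiors $Q$ are independent and have free boundary conditions. They satisfy $\Lambda_r\subset Q\subset\Lambda_{2r}$. Let $V=\sum_{\mathcal C\subset Q}|\mathcal C|^2$, which is the conditional mean of $\mathcal M_Q^2$ given the bonds. By (P3) and the Gaussian moment inequality,
$$
\bar V:=\phi_Q[V]\asymp r^{15/4},\qquad \phi_Q[V^2]\le\langle\mathcal M_Q^4\rangle\le3\bar V^2 .
$$
The Paley–Zygmund and Markov inequalities show that $\bar V/2\le V\le24\bar V$ with probability at least $\frac1{12}-\frac1{24}=\frac1{24}$.

Choose $\delta$ so small that $24u^2\bar V\le1$. On the event just described, every cluster in $Q$ has $|u||\mathcal C|\le1$, and therefore
$$
\prod_{\mathcal C\subset Q}|\cos(u|\mathcal C|)|\le\mathrm e^{-u^2V/2}\le\mathrm e^{-c\delta^2}.
$$
Each good box thus contributes an average factor of at most $1-c$. Binomial domination gives the bound $\mathrm e^{-cN/r^2}$. Since $N/r^2\ge c(|u|L^{15/8})^{16/15}$, assertion (iii) follows. ∎

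## 6. Critical properties of the planar Ising model

The estimates are now combined to prove Theorem 2. It suffices to treat an arbitrary sequence of admissible data $(L,E,A,M)$, which then gives the asserted uniformity.

The mean energy is strictly decreasing in $\beta$, with derivative $-\Delta^2$. Lemma 1 therefore shows that the solution of $\langle\mathcal H\rangle_\beta=E$ lies in a window $|\beta-\beta_c|\le K'/L$, and that
$$
e-e_c=-\frac8\pi(\beta-\beta_c)\ln L+O(1/L).
$$
This proves part (a). From here on, let
$$
X=(\mathcal H-E)/\Delta,\qquad Y=\mathcal M/L^{15/8}.
$$

### 6.1 Correlation functions

For fixed real $s$ put $\beta_s=\beta-s/\Delta$. Any observable $f$ satisfies
$$
\langle f\,\mathrm e^{sX}\rangle_\beta=\langle\mathrm e^{sX}\rangle_\beta\,\langle f\rangle_{\beta_s}.\tag{9}
$$
By Lemma 1 the variance of $\mathcal H$ is asymptotically constant between $\beta$ and $\beta_s$, so $\langle\mathrm e^{sX}\rangle_\beta\to\mathrm e^{s^2/2}$. By Lemma 2,
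$$
\big|\ln\langle\sigma_A\rangle_{\beta_s}-\ln\langle\sigma_A\rangle_\beta\big|\le\frac{C|s|}{\sqrt{\ln L}}\to0 .\tag{10}
$$
The entire functions
$$
g_A(s)=\langle\sigma_A\mathrm e^{sX}\rangle_\beta/\langle\sigma_A\rangle_\beta
$$
therefore converge to $\mathrm e^{s^2/2}$ on the real axis.

These functions are locally uniformly bounded in the complex plane. To see this, use (9) with $f=\sigma_A\mathrm e^{\mathrm iyX}$, followed by Lemma 3(ii) at $\beta_s$ and by (10). Vitali's theorem now gives $g_A(\mathrm iy)\to\mathrm e^{-y^2/2}$.

The energy has lattice spacing four, so Fourier inversion reads
$$
\langle\sigma_A\mathbf 1_{\mathcal H=E}\rangle_\beta
=\frac{2\langle\sigma_A\rangle_\beta}{\pi\Delta}\int_{|y|\le\pi\Delta/4}g_A(\mathrm iy)\,\mathrm dy .
$$
For $|y|\le t_0\Delta$, Lemma 3(ii) bounds the integrand by $C\mathrm e^{-cy^2}$. By Lemma 3(i) and (5), the rest of the integral is at most $L^C\mathrm e^{-c\ln^2L}$. Dominated convergence and Lemma 1 yield
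$$
\langle\sigma_A\mathbf 1_{\mathcal H=E}\rangle_\beta
\sim\frac{4\langle\sigma_A\rangle_\beta}{\sqrt{2\pi}\,\Delta}
\sim\frac{\langle\sigma_A\rangle_\beta}{L\sqrt{\ln L}} .\tag{11}
$$
For $A=\emptyset$ this is the asserted formula for $\Omega_N(E)$. In particular, the energy shell is not empty. The canonical measure conditioned on $\mathcal H=E$ is the microcanonical one, so dividing (11) by the case $A=\emptyset$ proves part (b).

### 6.2 Density of states

The power $\mathcal M^{2k}$ is a sum of products $\sigma_A$ with even $|A|\le2k$, all of which have positive canonical averages. By (10), the even moments of $Y$ at $\beta_s$ and at $\beta$ have ratio tending to one. The Gaussian moment inequality and (5) allow the exponential series to be summed, giving
$$
\langle\mathrm e^{\nu Y}\rangle_{\beta_s}-\langle\mathrm e^{\nu Y}\rangle_\beta\to0
$$
for every real $\nu$.

Consider any subsequence along which $Y$ converges in law. By (9), the joint moment generating function of $(X,Y)$ converges to a product. Hence, along the whole sequence,
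$$
R(y,\nu):=\langle\mathrm e^{\mathrm iyX+\mathrm i\nu Y}\rangle_\beta-\mathrm e^{-y^2/2}\langle\mathrm e^{\mathrm i\nu Y}\rangle_\beta\to0
$$
pointwise.

Put $t=y/\Delta$ and $u=\nu/L^{15/8}$. The rectangle $|t|\le\pi/4$, $|u|\le\pi/2$ splits into three parts.

1. For $|t|\le t_0$ and $|u|\le L^{-3/2}$, the geometric mean of bounds (ii) and (iii) gives $|\psi_\emptyset|\le C\mathrm e^{-cy^2-c|\nu|}$.
2. For $|t|\le t_0$ and $L^{-3/2}<|u|\le t_0$, bound (iii) gives $|\psi_\emptyset|\le C\exp(C\ln^2L-cL^{3/8})$.
3. Elsewhere, bound (i) gives $|\psi_\emptyset|\le\mathrm e^{-c\ln^2L}$.

In the variables $(y,\nu)$ the rectangle has only polynomial area, so the last two parts are negligible. The same bounds at $t=0$ control the second term of $R$, and they show that $P_\beta(M)\le CL^{-15/8}$. Thus $\iint|R|\,\mathrm dy\,\mathrm d\nu\to0$ over the rectangle.

Fourier inversion in both variables now gives
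$$
\begin{aligned}
\frac{\Omega_N(E,M)\,\mathrm e^{-\beta E}}{Z_N(\beta)}
&=\frac{2}{\pi^2\Delta L^{15/8}}\iint\mathrm e^{-\mathrm i\nu M/L^{15/8}}\langle\mathrm e^{\mathrm iyX+\mathrm i\nu Y}\rangle_\beta\,\mathrm dy\,\mathrm d\nu\\
&=\frac4{\sqrt{2\pi}\,\Delta}\Big[P_\beta(M)+o(L^{-15/8})\Big],
\end{aligned}
$$
uniformly in $M$. With Lemma 1 this is the formula in part (c).

Dividing by (11) with $A=\emptyset$ gives $P_E(M)=P_\beta(M)+o(L^{-15/8})$. Sum the differences over $|M|\le\lambda L^{15/8}$. By (5), the remaining values have canonical probability at most $C/\lambda^2$, and hence microcanonical probability at most $C/\lambda^2+o(1)$. Letting first $L\to\infty$ and then $\lambda\to\infty$ shows that $D(E,\beta)\to0$. This completes the proof of Theorem 2.

### 6.3 Finite-size scaling

Part (b), together with (P3) and (5), gives on every energy shell of the window
$$
\langle\sigma_x\sigma_y\rangle_E\asymp|x-y|^{-1/4}\quad(1\le|x-y|\le cL),\qquad
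\langle\mathcal M^2\rangle_E\asymp L^{15/4}.
$$
The microcanonical exponents are therefore $\eta=1/4$ and $\gamma/\nu=7/4$. The amplitudes and all moment ratios, including the Binder cumulant, also agree asymptotically with the canonical ones.

By part (a) and Lemma 2, the shell $e=e_c+x(\ln L)/L$ has asymptotically the correlations of the canonical system at $\beta_c-\pi x/(8L)$. This is the logarithmic renormalisation expected from [7], here with its exact coefficient.

If $E-Ne_c=o(L\ln L)$, then $\beta$ may be replaced by $\beta_c$ in part (b). The microcanonical spin correlations then have the same scaling limit as the critical canonical ones, namely the correlators of conformal field theory on the torus obtained in [16].

## 7. Summary

The microcanonical and canonical ensembles have been compared at the level of critical fluctuations. For the spherical model, the equality of exponents found in [1] strengthens to asymptotic equality of the magnetisation distributions precisely in dimensions three and four. In higher dimensions the ensembles differ, and the discrepancy is determined by the ratio $\rho$ of the specific heats on the two sides of the transition. For the planar Ising model, the magnetisation distributions and the spin correlations of every fixed order agree on each exact energy shell of the critical window.

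The results share a simple interpretation. Fixing the energy probes inverse temperatures in a range of width $(\operatorname{Var}\mathcal H)^{-1/2}$, which has to be compared with the width of the critical window. The ratio of the two widths is of the following order.

| Model | Ratio of widths | Magnetisation distributions |
|---|---|---|
| Spherical, $d=3$ | $L^{-1/2}$ | agree |
| Spherical, $d=4$ | $(\ln L)^{-1/2}$ | agree |
| Spherical, $d\ge5$ | $1$ | differ |
| Ising, $d=2$ | $(\ln L)^{-1/2}$ | agree |

The last three cases all have specific-heat exponent $\alpha=0$, so exponents alone do not decide the question. The criterion is established here only for the models in the table, and no rates of convergence are claimed.
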